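\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FO}{\ensuremath{\mathsf{FO}}}
\newcommand{\DynFO}{\ensuremath{\mathsf{DynFO}}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\PT}{\ensuremath{\mathsf{P}}}
\newcommand{\bfop}{bfo\textsuperscript{+}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\oa}{\bar a}
\newcommand{\ob}{\bar b}
\newcommand{\tw}[2]{\;\overset{\textstyle #1}{\underset{\textstyle\vphantom{\bar b}#2}{\rightleftarrows}}\;}

\begin{document}

\title{Dynamic Complexity of the Dyck Reachability: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dyck reachability asks for a well-parenthesized path between two vertices of a
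labeled graph. Bouyer and Jug\'e proved that its dynamic complexity depends
sharply on the number of kinds of parentheses. With one kind, the problem is in
\NL, and also in \DynFO{} for undirected graphs. With two or more, it is
\PT-complete under bounded expansion reductions, even for undirected graphs.
We give a short proof of this theorem. The directed and undirected lower bounds
come from the same construction, whose correctness rests on a single stack
invariant.
\end{abstract}

\section{Introduction}

\paragraph{Dynamic problems and dynamic complexity.}

A dynamic algorithm maintains the answer to a question while its input undergoes
small changes. In the framework of Patnaik and Immerman~\cite{PI97}, the class
\DynFO{} consists of the problems for which first-order formulas suffice for
this task. Its reductions have \emph{bounded expansion}: one change of the input
causes only boundedly many changes of its image. A problem that is \PT-hard for
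such reductions is not expected to lie in \DynFO.

\paragraph{Reachability problems and language theory.}

Reachability is in \DynFO~\cite{DKMSZ15}. In acyclic graphs, this remains true
when the label of the path must be a Dyck word~\cite{WS07}. Bouyer and
Jug\'e~\cite{BJ17} showed that cycles change the picture: with two kinds of
parentheses, Dyck reachability is \PT-hard in the above sense, even in
undirected graphs. The undirected case is the difficult one. A path may go back
and forth along any edge, and so it can alter whatever code the edges were meant
to spell.

\paragraph{Our contributions.}

We give a simpler proof of the whole main theorem of~\cite{BJ17}. There, the
lower bound goes from alternating reachability to an auxiliary ``near-Dyck''
problem, then to directed graphs, and finally to undirected graphs. The last
step replaces each letter by a word of length twelve. Its analysis describes
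the reduced labels of all ways of crossing these words, by means of six regular
expressions and a projection onto $\mathbb Z_2 * \mathbb Z_2$.

Two observations make such an analysis unnecessary. First, a change of letters
based on parity lets us work in \emph{twisted} graphs, where an edge that reads
$a$ in one direction reads $b$ in the other. Going back and forth then produces
$ab$ or $ba$, and it becomes easy to ensure that the factor $bb$ is created only
at designated vertices. Second, a path need not simulate anything faithfully.
We let a factor $bb$ on the stack stand for a fact in a system of Horn rules,
and we only have to prove that no false fact ever appears.

\paragraph{Related works.}

The closest work is~\cite{BJ17}, which contains the only earlier proof of the
theorem that we know of. We take three ideas from its lower bound: storing
established facts on the stack, coding a fact by the position of a marker in a
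word, and forbidding a backward move by a mismatch of parentheses (a
\emph{lock}). Our treatment of one-letter undirected graphs is also theirs. The
bound on the counter in Section~\ref{sec:one} is the usual hill-cutting argument
for one-counter automata (see~\cite{VP75}). The encoding of a computation by
Horn rules is classical~\cite{JL76}, and so is the use of such encodings for
dynamic completeness~\cite{MSVT94,PI97}.

Static \PT-completeness for directed graphs goes back to~\cite{UG88}. Komarath,
Sarma and Sunil~\cite{KSS16} extended it to undirected graphs, but for another
context-free language, whose extra letters enforce the direction of each edge.
Undirected graphs labeled by finite monoids are studied in~\cite{KMS26}. In
\emph{bidirected} graphs, reversing an edge exchanges opening and closing
parentheses. This is a different problem, whose \PT-hardness follows from that
of subgroup membership in free groups~\cite{AM84,GMZ22}. The bouquet of cycles
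that we use is a familiar device in that setting.

\section{Definitions}

\subsection{Dyck reachability problems}

Fix $n\geq 1$ and a set $L$ made of $n$ \emph{opening} letters
$\ell_1,\dots,\ell_n$ and $n$ \emph{closing} letters
$\bar\ell_1,\dots,\bar\ell_n$. We read words over $L$ with a stack, which is a
word whose top is on the right. The letter $\ell_i$ pushes $\ell_i$. The letter
$\bar\ell_i$ pops $\ell_i$, and fails if the stack does not end with $\ell_i$.
A word is a \emph{Dyck word} if it leads from the empty stack to the empty stack
without failing.

A labeled graph has a finite set $V$ of vertices and a set
$E\subseteq V\times L\times V$ of edges. It is \emph{undirected} if
$(u,\theta,v)\in E$ implies $(v,\theta,u)\in E$. Paths may be empty and may
repeat vertices and edges. A \emph{Dyck path} is a path whose label is a Dyck
word. The \emph{$n$-letter (undirected) Dyck reachability problem} asks whether
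a given (undirected) graph has a Dyck path from a given vertex $s$ to a given
vertex $t$.

A \emph{run} is a path from $s$ whose label can be read from the empty stack
without failing. Thus the Dyck paths from $s$ are the runs that end with an
empty stack.

\subsection{Dynamic complexity and dynamic reductions}

We follow~\cite{PI97,Imm99}. An instance is a finite structure with universe
$\{0,\dots,N-1\}$, where $N\geq2$, and first-order (\FO) formulas may use order
and arithmetic on this universe. An \emph{update} inserts a tuple, deletes a
tuple or sets a constant. In an undirected graph, an edge and its reverse are
updated together. A problem is in \DynFO{} if its answer can be maintained,
starting from the empty structure, with auxiliary relations that are initialized
and updated by \FO{} formulas.

A \emph{\bfop{} reduction} is an \FO-definable many-one reduction under which
each update of an instance translates into a bounded number of \FO-definable
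updates of its image. The image of the empty structure may be precomputed in
polynomial time. If this image is itself within a bounded number of such updates
of the empty structure, the reduction is a \emph{bfo reduction}.

We use two results of~\cite{PI97}, and only in Section~\ref{sec:one}:
reachability in unlabeled undirected graphs is in \DynFO, and \DynFO{} is closed
under bfo reductions.

\subsection{Main result}

\begin{theorem}[Bouyer and Jug\'e~\cite{BJ17}]\label{thm:main}
For $n=1$, Dyck reachability is in \NL{} and undirected Dyck reachability is in
$\NL\cap\DynFO$. For every $n\geq2$, both problems are \PT-complete for \bfop{}
reductions.
\end{theorem}

\section{One-letter (undirected) Dyck reachability problems}\label{sec:one}

Let $n=1$, so that the stack is a counter. Take a shortest Dyck path from $s$ to
$t$, and a time at which its stack has height $d$. Each of these $d$ letters,
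with the letter that later pops it, delimits a Dyck subpath, and the $d$
subpaths are strictly nested. If two of them had the same source and the same
sink, replacing the outer one by the inner one would give a shorter Dyck path.
Hence $d\leq|V|^2$. We can therefore guess the path edge by edge in logarithmic
space, and both problems are in \NL.

\begin{proposition}[\cite{BJ17}]\label{pro:one}
In an undirected graph with $s\neq t$, there is a Dyck path from $s$ to $t$ if
and only if $s$ is incident to an edge labeled $\ell_1$, $t$ is incident to an
edge labeled $\bar\ell_1$, and some path from $s$ to $t$ has even length.
\end{proposition}

\begin{proof}
A non-empty Dyck word has even length, starts with $\ell_1$ and ends with
$\bar\ell_1$. Conversely, let $\pi$ be a path from $s$ to $t$ of length $2k$,
with $j$ opening letters. Make $k$ round trips along the $\ell_1$-edge at $s$,
which brings the counter to $2k$. Then follow $\pi$: the counter stays
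non-negative and ends at $2j$. Finish with $j$ round trips along the
$\bar\ell_1$-edge at $t$.
\end{proof}

The test $s=t$ and the first two conditions are first-order. The third says that
$(s,0)$ is connected to $(t,0)$ in the undirected graph on $V\times\{0,1\}$ that
joins $(u,i)$ to $(v,1-i)$ whenever $u$ and $v$ are adjacent. This is a bfo
reduction to undirected reachability, so the third condition can be maintained
in \DynFO. This proves Theorem~\ref{thm:main} for $n=1$.

\section{Two-letter (undirected) Dyck reachability problems}

For every $n$, Dyck reachability is in \PT. Indeed, the pairs of vertices joined
by a Dyck path form the least reflexive and transitive relation that contains
$(u,v)$ whenever it contains some $(u',v')$ with
$(u,\ell_i,u'),(v',\bar\ell_i,v)\in E$ for some $i$. This relation is obtained
by adding pairs one at a time, at most $|V|^2$ times.

The two-letter undirected problem is a special case of all the problems with
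$n\geq2$, so it remains to prove that it is \PT-hard. From now on,
$L=\{a,b,\oa,\ob\}$. We use two auxiliary problems.

\begin{enumerate}
\item Let $\theta\mapsto\theta^*$ exchange $a$ with $b$, and $\oa$ with $\ob$. A
graph is \emph{twisted} if $(u,\theta,v)\in E$ implies $(v,\theta^*,u)\in E$.
The \emph{twisted problem} is Dyck reachability in twisted graphs.

\item A \emph{Horn system} has \emph{atoms} $0,\dots,m-1$, a \emph{goal} atom
$g$, and a set of \emph{rules} $x\leftarrow y_1,\dots,y_p$, each of which is
either \emph{enabled} or \emph{disabled}. Here $x$ is the \emph{head}, the $y_j$
are the \emph{premises}, and $p=0$ is allowed. The \emph{derivable} atoms form
the least set that contains the head of an enabled rule whenever it contains all
its premises. The \emph{Horn problem} asks whether $g$ is derivable. We always
include the enabled rule $g\leftarrow g$, which does not affect derivability.
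\end{enumerate}

\subsection{From the twisted problem to the undirected problem}

Let $\tau_0$ exchange $\oa$ with $\ob$ and fix $a$ and $b$. Let $\tau_1$
exchange $a$ with $b$ and fix $\oa$ and $\ob$. Given a twisted graph $G$, let
$\widehat G$ be the graph on $V\times\{0,1\}$ with edges
\[
(u,i)\xrightarrow{\ \tau_i(\theta)\ }(v,1-i)
\qquad\text{for } (u,\theta,v)\in E \text{ and } i\in\{0,1\}.
\]
Since $\tau_{1-i}(\theta^*)=\tau_i(\theta)$, the graph $\widehat G$ is
undirected.

\begin{proposition}\label{pro:twist}
There is a Dyck path from $s$ to $t$ in $G$ if and only if there is one from
$(s,0)$ to $(t,0)$ in $\widehat G$.
\end{proposition}

\begin{proof}
The paths of $\widehat G$ from $(s,0)$ are the lifts of the paths of $G$ from
$s$. Lifting turns the label $\theta_0\theta_1\theta_2\cdots$ into
$\tau_0(\theta_0)\,\tau_1(\theta_1)\,\tau_0(\theta_2)\cdots$, which has the same
pattern of opening and closing letters. If this pattern is not well balanced,
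neither label is a Dyck word. Otherwise the length is even, so the lift ends in
$V\times\{0\}$, and each opening letter is paired with a closing letter at a
position of the opposite parity. Both letters are unchanged if the opening one
is at an even position, and both are starred otherwise. Hence they match after
lifting if and only if they matched before.
\end{proof}

\subsection{From the Horn problem to the twisted problem}

Fix a Horn system with $m$ atoms. Put $A=ab\ob$, and for each atom $x$ put
\[
\varphi(x)=a^{x}\cdot abb\cdot a^{m+1-x},\qquad
\psi(x)=A^{x}\cdot abb\cdot A^{m+1-x},\qquad
\ol\varphi(x)=\oa^{\,m+1-x}\cdot\ob\,\ob\,\oa\cdot\oa^{\,x}.
\]
Reading $\psi(x)$ pushes the word $\varphi(x)$, and reading $\ol\varphi(x)$ pops
it. Since $x\leq m-1$, the word $\psi(x)$ ends with $AA$.

The twisted graph $G$ is a bouquet of cycles that share only the vertex $s$.
Each rule $x\leftarrow y_1,\dots,y_p$ has one cycle $s=v_0,v_1,\dots,v_k=s$,
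whose forward edges spell
\[
\ol\varphi(y_1)\cdots\ol\varphi(y_p)\cdot\psi(x).
\]
Each forward edge $(v_i,\theta,v_{i+1})$ comes with the backward edge
$(v_{i+1},\theta^*,v_i)$. If the rule is disabled, we remove the two edges
between $v_0$ and $v_1$. The \emph{mark} of the rule is the vertex between the
two letters $b$ of the factor $abb$; see Fig.~\ref{fig:cycle}. Finally, $t$ is
the vertex between $\ol\varphi(g)$ and $\psi(g)$ on the cycle of
$g\leftarrow g$.

\begin{figure}[ht]
\[
\cdots\ \bullet\tw{a}{b}\circ\tw{b}{a}\bigstar\tw{b}{a}\bullet
\tw{a}{b}\circ\tw{b}{a}\bullet\tw{\ob}{\oa}\blacksquare
\tw{a}{b}\circ\tw{b}{a}\bullet\tw{\ob}{\oa}s
\]
\caption{The end $abb\cdot AA$ of the cycle of a rule with head $m-1$. Edges
labeled $b$ leave only the mark $\bigstar$ and the vertices $\circ$, and the
latter can be entered only by pushing $a$. The lock $\blacksquare=v_{k-3}$
cannot be crossed from right to left.}
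\label{fig:cycle}
\end{figure}

\begin{proposition}\label{pro:horn}
The goal $g$ is derivable if and only if $G$ has a Dyck path from $s$ to $t$.
\end{proposition}

Completeness of the construction follows from the next lemma.

\begin{lemma}\label{lem:complete}
If $x$ is derivable, there is a path from $s$ to $s$ that turns every stack
$\sigma$ into $\sigma\varphi(x)$.
\end{lemma}

\begin{proof}
Argue by induction on the derivation, and let $x\leftarrow y_1,\dots,y_p$ be its
last rule. Push $\varphi(y_p),\dots,\varphi(y_1)$ in this order, then go once
around the cycle of the rule.
\end{proof}

For soundness, we must say what an arbitrary stack means. Give weight $+1$ to
$a$ and $\ob$, and weight $-1$ to $b$ and $\oa$. Let $w(\sigma)$ be the total
weight of a word $\sigma$, modulo $m$. We say that a stack \emph{records} the
atom $x$ if it has a prefix $\sigma bb$ with $w(\sigma b)=x$.

The words $\psi(x)$ and $\ol\varphi(y)$ have total weights $m$ and $-m$, so
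every cycle has weight $0$ modulo $m$. We may thus define $h(v_i)$ as the
weight, modulo $m$, of the first $i$ letters of the cycle of $v_i$, with
$h(s)=0$. Since $w(\theta^*)=-w(\theta)$, following any edge labeled $\theta$,
forward or backward, adds $w(\theta)$ to $h$. It also adds $w(\theta)$ to the
weight of the stack. Therefore
\begin{equation}\label{eq:height}
\text{whenever a run is at a vertex $v$ with stack $\sigma$, we have } w(\sigma)=h(v).
\end{equation}
The value of $h$ is $(x+1)-1=x$ at the mark of a rule with head $x$. It is
$-(m+1-y)+1\equiv y$ between the two letters $\ob$ of a block $\ol\varphi(y)$.

\begin{lemma}\label{lem:lock}
Let $v_0,\dots,v_k$ be the cycle of a rule. Suppose that a run visits a vertex
$v_i$, with $1\leq i\leq k-4$, that lies after all the blocks $\ol\varphi(y)$ of
this cycle. Then the rule is enabled, and each of its premises is recorded by
the stack at some time during the run.
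\end{lemma}

\begin{proof}
We claim that, for $1\leq j\leq k-4$, the first visit to $v_j$, if there is one,
comes from $v_{j-1}$. Otherwise, take the largest $j$ for which it comes from
$v_{j+1}$. As $v_j$ had not been visited, all previous visits to $v_{j+1}$ came
from $v_{j+2}$. By maximality of $j$, this forces $j=k-4$. So the run has just
moved along $v_{k-2}\to v_{k-3}\to v_{k-4}$. Since the cycle ends with $AA$,
these two edges read $b\,\oa$, which is impossible.

Hence the run visits all of $v_1,\dots,v_i$, and it uses the edge $v_0\to v_1$,
so the rule is enabled. Let $y$ be a premise, and let $v_j$ lie between the two
letters $\ob$ of $\ol\varphi(y)$, so that $1\leq j<i$. The first visit to
$v_{j+1}$ comes from $v_j$, which the run must have just entered from $v_{j-1}$.
Both steps pop $b$, so the successive stacks have the form $\sigma bb$,
$\sigma b$, $\sigma$. By~\eqref{eq:height}, we have $w(\sigma b)=h(v_j)=y$, so
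the first of these stacks records $y$.
\end{proof}

Lemma~\ref{lem:lock} applies to every mark and to $t$, since they come before
the final factor $AA$ of their cycles. We can now prove the invariant.

\begin{lemma}\label{lem:sound}
Every atom recorded by the stack during a run is derivable.
\end{lemma}

\begin{proof}
We use induction on the length of the run. The last step can record a new atom
only by pushing $b$ on top of a letter $b$. Let $v$ be the source of this step.
By~\eqref{eq:height}, the new atom is $h(v)$.

An edge labeled $b$ is either a forward $b$ or the reverse of a forward $a$.
Along each cycle, every $a$ is followed by $b$, and every $b$ is preceded by $a$
unless it leaves the mark. So either $v$ is a mark, or $v\neq s$ lies in the
middle of a factor $ab$. In the second case, every edge entering $v$ is labeled
$a$, so the top of the stack at $v$ cannot be $b$.

Hence $v$ is the mark of a rule, whose head is $h(v)$. Apply
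Lemma~\ref{lem:lock} to the run without its last step. The rule is enabled, and
its premises were recorded earlier, so they are derivable by induction.
Therefore $h(v)$ is derivable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:horn}]
If $g$ is derivable, push $\varphi(g)$ using Lemma~\ref{lem:complete}, then pop
it along the cycle of $g\leftarrow g$. This is a Dyck path from $s$ to $t$.
Conversely, a run that reaches $t$ records $g$ at some time, by
Lemma~\ref{lem:lock}. Then $g$ is derivable by Lemma~\ref{lem:sound}.
\end{proof}

\subsection{From polynomial time to the Horn problem}

Let $\mathsf S$ be any problem in \PT. Write an instance of $\mathsf S$ as the
concatenation of the characteristic vectors of its relations, viewing constants
as singleton relations. An update then flips at most two bits.

Take a deterministic one-tape machine that decides $\mathsf S$ in fewer than
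$T=N^c$ steps, on a circular tape of $T$ cells. Let $\gamma_{i,j}$ be the content
of cell $j$ at time $i$, together with the state if the head is on that cell.
These values lie in a fixed finite set $\Gamma$, and
$\gamma_{i+1,j}=\delta(\gamma_{i,j-1},\gamma_{i,j},\gamma_{i,j+1})$ for a fixed
function $\delta$, cell numbers being taken modulo $T$. We may assume that the
machine halts on cell $0$, erases it and idles there. It then accepts if and
only if $\gamma_{T-1,0}$ is a fixed value $\gamma_{\mathrm{acc}}$.

The atoms are the $m=|\Gamma|T^2$ triples $(i,j,\gamma)$ with $0\leq i,j<T$ and
$\gamma\in\Gamma$, numbered lexicographically. The goal is
$g=(T-1,0,\gamma_{\mathrm{acc}})$. Besides $g\leftarrow g$, the rules are the
following, for all $i<T-1$, $j<T$ and $\alpha,\beta,\gamma\in\Gamma$:
\begin{align*}
(i+1,j,\delta(\alpha,\beta,\gamma))&\leftarrow(i,j-1,\alpha),\ (i,j,\beta),\ (i,j+1,\gamma)
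&&\text{always enabled;}\\
(0,j,\gamma)&\leftarrow
&&\text{enabled if and only if }\gamma=\gamma_{0,j}.
\end{align*}
By induction on $i$, the atom $(i,j,\gamma)$ is derivable exactly when
$\gamma=\gamma_{i,j}$. By Propositions~\ref{pro:twist} and~\ref{pro:horn}, the
instance is therefore positive if and only if the undirected graph $\widehat G$
has a Dyck path from $(s,0)$ to $(t,0)$.

It remains to check that the map from instances to graphs $\widehat G$ is a
\bfop{} reduction. A rule is specified by $i$, $j$ and a bounded amount of
further data. A vertex of $\widehat G$ is specified by a rule, a position on a
cycle of length $O(m)$, and a bit. Vertices are thus tuples of fixed length over
the universe; unused tuples are left isolated. The letter at a given position of
a cycle is found by comparing that position with linear expressions in $m$, the
head and the premises, and by computing a remainder modulo $3$. Whether a rule is
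enabled depends on at most one input bit, whose address is read from $j$. Hence
$\widehat G$ is \FO-definable, and in particular its initial value can be
computed in polynomial time.

Finally, flipping an input bit changes a single value $\gamma_{0,j}$. This
disables one rule and enables another, and each of these two changes affects only
the two undirected edges of $\widehat G$ that lie above the first edge of the
corresponding cycle. So an update of the instance causes at most eight updates of
$\widehat G$, all of them \FO-definable. Every problem in \PT{} is therefore
\bfop-reducible to two-letter undirected Dyck reachability, and
Theorem~\ref{thm:main} is proved. \qed

\end{document}
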